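\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage[numbers,sort&compress]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\RPA}{\mathrm{RPA}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Efficiency of Campaign-Level Pricing Under Auto-bidding:\\
A Price of Anarchy of 1.279 for Any Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
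Auto-bidders maximize value subject to a return-on-spend (ROS) constraint. Standard auctions can lose half of the optimal liquid welfare with such bidders. Randomizing each query reduces the Price of Anarchy (PoA) to $1.5$ for two bidders, but only to $2-\Theta(1/n)$ for $n$ bidders. This leaves two questions: (1) can a prior-free mechanism stay a constant below $2$ for every $n$, and (2) can it do so when advertisers know nothing about one another?

We answer both by pricing campaigns rather than queries. Our \emph{reach tariff} multiplies an advertiser's total auction cost by a markup that grows with its largest impression share. Let $\rho\approx1.2785$ solve $\rho=1+e^{-\rho}$. First, a first-price auction billed in this way always has a pure equilibrium and has PoA exactly $\rho$ for every $n\ge2$. Second, no other anonymous tariff has a better worst-case guarantee. Third, in large markets the tariff gives a prior-free \emph{strategyproof} mechanism for arbitrary private valuations whose welfare and revenue are both a $1/\rho-o(1)$ fraction (about $78\%$) of the optimum. Some loss is unavoidable there: with private valuations, no mechanism has ratio below $19/16$, even if it knows the prior.
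\end{abstract}

\section{Introduction}
\label{sec:intro}

Most advertisers now delegate their bidding to automated agents. In the model of Aggarwal, Badanidiyuru, and Mehta~\cite{abm19}, each agent maximizes the value it wins across many queries, subject to a return-on-spend (ROS) constraint on the campaign as a whole. Efficiency is measured by liquid welfare~\cite{dpl14}. A mechanism is \emph{prior-free} if it has no information about values beyond the messages it receives.

The factor $2$ has proved persistent in this setting. It is the Price of Anarchy ($\PoA$) of the second-price auction~\cite{abm19} and of the first-price auction~\cite{lmp23,deng22}. For two bidders, randomization lowers it to about $1.89$~\cite{mehta22} and, with first-price payments, to $1.8$~\cite{lmp23}. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, and Wang~\cite{cai26} recently obtained the optimal two-bidder bound of $1.5$, and the bound $2-\frac1{4n+1}$ for $n$ bidders. Under mild assumptions, Liaw, Mehta, and Perlroth~\cite{lmp23} had proved a lower bound of $2-\frac4{n+4}$ for even $n$. The gain from randomization therefore disappears as the market grows.

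The loss has a simple cause. Suppose advertiser 1 values query $A$ at $1-\eps$ and query $B$ at $\eps$, while advertiser 2 values only $B$, at $1-\eps$. Advertiser 1 gets $A$ for free and spends the resulting slack on $B$. Welfare is $1$ and the optimum is almost $2$. The advertiser's constraint links the two queries, but its bill does not: in all the results above, the bill is a sum of separate per-query charges. This raises two questions.
\begin{quote}
\emph{(1) If the platform may price a campaign as a whole, can it keep the $\PoA$ a constant below $2$ for every number of bidders?\\
(2) Can such a guarantee hold in dominant strategies, and how much loss is unavoidable when valuations are private?}
\end{quote}

\subsection{Our Results}

Let $\rho=1.27846\ldots$ be the solution of $\rho=1+e^{-\rho}$. Equivalently, $\rho=1+W(1/e)$, where $W$ is the Lambert function. Given query prices $q_j$, our \emph{reach tariff} charges an advertiser who wins each query $j$ with probability $x_j$ the amount
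\[
  G\bigl(\max_j x_j\bigr)\cdot\sum_j q_jx_j .
\]
We call $\max_jx_j$ the advertiser's \emph{reach}. The markup $G$ is an explicit increasing function with $G(0)=1$, $G(0.75)\approx1.5$, $G(0.92)\approx2$, and $G(1)\approx3.59$.

An advertiser with slack from cheap, valuable queries wants all of those queries. It therefore chooses a high reach, and its slack buys little elsewhere. An advertiser whose values are close to the prices chooses a low reach and pays almost no markup. Table~\ref{tab:summary} summarizes the consequences.

\begin{table}[t]
\centering
\caption{Previous and new bounds on the ratio of optimal to achieved liquid welfare, with $\rho\approx1.2785$. The first five rows concern single-slot queries and additive values.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
\textbf{Setting} & \textbf{Ratio} & \textbf{Reference}\\
\midrule
Second-price and first-price auctions & $=2$ & \cite{abm19,lmp23,deng22}\\
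Proportional first-price auction ($n=2$) & $=1.5$ & \cite{cai26}\\
$2n$-proportional first-price auction & $\le2-\frac1{4n+1}$ & \cite{cai26}\\
Per-query lower bound ($n$ even) & $\ge2-\frac4{n+4}$ & \cite{lmp23}\\
\textbf{Reach-priced auction (every $n\ge2$)} & $=\rho$ & \textbf{Theorem~\ref{thm:auction}}\\
\midrule
\textbf{Reach tariff, arbitrary valuations} & $\le\rho$ & \textbf{Theorem~\ref{thm:market}}\\
\textbf{Every anonymous tariff} & $\ge\rho$ & \textbf{Theorem~\ref{thm:tariff_lb}}\\
\textbf{Strategyproof mechanism, large markets} & $\le\rho+o(1)$ & \textbf{Theorem~\ref{thm:truthful}}\\
\textbf{Every mechanism, private valuations} & $\ge19/16$ & \textbf{Theorem~\ref{thm:universal_lb}}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Upper Bound for Any Number of Bidders (Section~\ref{sec:upper}).}
The first result uses the instances and the equilibrium notion of~\cite{cai26}. The \emph{reach-priced auction} ($\RPA$) sells each query to its highest bidders and bills each advertiser by the tariff.

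\begin{theorem}[Formal version in Theorem~\ref{thm:auction}]
For every $n\ge2$, $\RPA$ has a pure equilibrium on every instance, and $\PoA(\RPA)=\rho<1.279$.
\end{theorem}

This is below the best two-bidder bound for per-query auctions. The proof rests on one inequality for a single advertiser (Lemma~\ref{lem:key}). At any prices, an optimal purchase with value $V$ and cost $C$ before markup satisfies
\[
  \rho V\ \ge\ C+U,
\]
where $U$ is the largest quasilinear utility available at those prices. Summed over advertisers, the right-hand side is at least the optimal welfare, by weak duality. The inequality holds for arbitrary valuations.

\paragraph{Lower Bound for Tariffs (Section~\ref{sec:lower}).}
A general tariff may offer any menu of lotteries and payments, including quantity premiums, entry fees, and nonconvex or discrete menus. We require that it cover the cost at market prices, that all advertisers see the same menu, and that the menu depend on the market only through the prices.

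\begin{theorem}[Formal version in Theorem~\ref{thm:tariff_lb}]
No such tariff guarantees a ratio below $\rho$, even with two query types and concave valuations.
\end{theorem}

We show that a better menu would contain an option above the curve that defines $G$. The tangent at an extreme such option then describes an advertiser on whom the menu fails.

\paragraph{Dominant Strategies in Large Markets (Section~\ref{sec:large}).}
A pure equilibrium has each advertiser responding to the exact bids of the others. Our third result drops that requirement. A market is \emph{large} if every advertiser accounts for a small fraction of each supply and of the optimal welfare.

\begin{theorem}[Formal versions in Theorems~\ref{thm:truthful} and~\ref{thm:universal_lb}]
There is a prior-free strategyproof mechanism for arbitrary private valuations and ROS targets whose expected welfare and revenue in large markets are at least $1/\rho-o(1)$ times the optimal liquid welfare. No mechanism, even with a known independent prior, guarantees more than $16/19+o(1)$ times the optimum in large markets.
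\end{theorem}

The mechanism posts the tariff to advertisers in random order and learns prices as it goes. Largeness alone does not explain the improvement: replicating the example above gives a large market in which linear prices still lose a factor $2$.

The best ratio for unrestricted strategyproof mechanisms in large markets thus lies between $1.1875$ and $1.2785$. We do not close this gap. Our matching lower bound covers tariffs, but not mechanisms that also adapt the shape of the menu to the population.

\subsection{Related Work}

See Aggarwal et al.~\cite{survey24} for a survey of auto-bidding.

\paragraph{Efficiency of Auto-bidding Auctions.}
Our starting point is~\cite{cai26}, and the example above underlies the lower bounds of~\cite{lmp23,cai26}. Caragiannis and Voudouris~\cite{cv21} prove a related $2-1/n$ lower bound for budget-constrained users. The factor $2$ can be improved by boosts or reserves derived from value predictions, or by forcing uniform bidding in a first-price auction~\cite{dmmz21,robust21}. Bidder-specific cost multipliers chosen with knowledge of values appear in~\cite{usercost23}; our multipliers are selected by the advertisers themselves.

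Thang~\cite{thang26} states a $1+O(1/n)$ bound for pure equilibria of a proportional mechanism, under an additional assumption. Its payment includes a positive term that depends only on competitors' bids. An advertiser is therefore charged on queries where it bids zero, and may be unable to meet its ROS constraint. In our mechanisms an advertiser can always abstain at no cost. Theorem~\ref{thm:universal_lb} also shows that no bound tending to $1$ is possible for privately informed bidders with concave valuations.

\paragraph{Truthful Mechanisms for Value Maximizers.}
Balseiro et al.~\cite{landscape21} study Bayesian design for ROS bidders under several information structures. Deng, Mirrokni, and Zhang~\cite{dmz22} give posted-price and prior-independent mechanisms, including a $\frac12(1-1/e)$ guarantee for anonymous prices. Lu, Xu, and Zhang~\cite{lxz23} give prior-free constant approximations for unit-demand bidders and, in large markets, for additive bidders. Liu, Shen, and Wang~\cite{lsw26} obtain half of the first-best revenue with public valuations. The last two papers allow private budgets, which we do not.

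\paragraph{Linking, Market Games, and Online Allocation.}
We borrow several ideas. Linking decisions to relax incentive constraints is due to Jackson and Sonnenschein~\cite{js07}. Screening by probability of service appears in priority pricing~\cite{cw87}, and scaling down a whole bundle appears in the partial allocation mechanism~\cite{cgg13}. Supporting competitive prices by tied bids follows price--quantity market games~\cite{dubey82} and pacing equilibria~\cite{fppe22}, and our tie-breaking is Kelly's proportional rule~\cite{kelly97}. Section~\ref{sec:large} uses random sampling~\cite{ghksw06} and the exponential price updates of random-order packing algorithms~\cite{ad15,gm16}. To our knowledge the tariff, its guarantee, and the two lower bounds are new.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Auto-bidding Model}

There are $n\ge2$ advertisers and $m$ query types, and type $j$ has supply $k_j$. Advertisers receive bundles from a set $\B\subset\R^m_{\ge0}$ that contains $0$. Except in Section~\ref{sec:lower}, $\B$ is finite and all supplies are positive. Advertiser $i$ has an arbitrary valuation $v_i:\B\to\R_{\ge0}$ with $v_i(0)=0$.

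A \emph{lottery} $x$ is a finitely supported nonnegative vector indexed by $\B\setminus\{0\}$, with total mass $|x|\le1$. The remaining probability is on the empty bundle. We call $|x|$ the \emph{reach} of $x$. We write $v_i(x)$ for its expected value and $\bar x\in\R^m_{\ge0}$ for its expected bundle.

Advertiser $i$ maximizes $v_i(x_i)$ subject to the ROS constraint that its expected payment is at most $T_iv_i(x_i)$. As usual we absorb the target $T_i$ into $v_i$ and take $T_i=1$. Private valuations therefore include private targets.

\begin{remark}[Single-slot model]
\label{rem:single}
The model of~\cite{cai26} is the case $\B=\{0,1\}^m$, $k_j=1$, with additive valuations. There a lottery affects value and cost only through its marginals $\bar x\in[0,1]^m$, and $\|\bar x\|_\infty\le|x|$. Conversely, any $u\in[0,1]^m$ is the marginal vector of a lottery of reach at most $\|u\|_\infty$: draw $\theta$ uniformly from $[0,1]$ and take $\{j:u_j>\theta\}$. In this model we may therefore work with vectors and read ``reach'' as the largest coordinate.
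\end{remark}

\subsection{Liquid Welfare and Price of Anarchy}

The liquid welfare of an outcome is $\LW(\ALG)=\sum_iv_i(x_i)$. The benchmark is
\[
  \LW(\OPT)=\sup\Bigl\{\sum_iv_i(y_i):\ \sum_i\bar y_i\le k\Bigr\}.
\]
It bounds the revenue of every mechanism that respects the ROS constraints. In the single-slot model it equals $\sum_j\max_iv_{i,j}$.

\begin{definition}[Equilibrium and Price of Anarchy]
A profile of messages is an \emph{equilibrium} if every advertiser satisfies its ROS constraint and cannot obtain more value by another message that also satisfies it. The $\PoA$ is the supremum of $\LW(\OPT)/\LW(\ALG)$ over instances and equilibria.
\end{definition}

\begin{definition}[Strategyproofness]
\label{def:sp}
Fix an advertiser $i$, the reports of the others, and all of a direct mechanism's randomness except the draw of $i$'s own bundle. The mechanism is \emph{strategyproof} if, for every such choice, the truthful report satisfies $i$'s ROS constraint and maximizes its expected value among all reports that do.
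\end{definition}

\begin{remark}
As in~\cite{cai26}, strategies are pure. The ROS constraint is averaged over the lottery that an advertiser receives. Our positive results do not cover an advertiser who may violate it under one message or offer and compensate under another. The lower bound of Theorem~\ref{thm:universal_lb} holds in either case.
\end{remark}

\section{The Reach-Priced Auction Achieves \texorpdfstring{$\PoA=\rho$}{PoA = rho}}
\label{sec:upper}

We define the tariff and prove the single-advertiser inequality (Lemmas~\ref{lem:curve} and~\ref{lem:key}). We then analyze market-clearing prices (Theorem~\ref{thm:market}) and implement them by an auction (Theorem~\ref{thm:auction}).

\subsection{The Reach Tariff}

Recall that $\ln(\rho-1)=-\rho$. Define $\varphi:[0,1]\to\R$ by
\begin{equation}
\label{eq:phi}
  \varphi(t)=\begin{cases}
    1 & \text{if } 0\le t\le\rho-1,\\[2pt]
    \dfrac1\rho+\dfrac t{\rho^2}\ln\dfrac{\rho-t}t & \text{if } \rho-1\le t\le1.
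  \end{cases}
\end{equation}
This will be the largest reach allowed to an advertiser whose cost before markup is a fraction $t$ of its value.

\begin{lemma}
\label{lem:curve}
The function $\varphi$ is continuously differentiable and concave. On $[\rho-1,1]$ it is strictly concave and strictly decreasing, from $1$ to $0$. Let $\alpha(t)=\min\{1,\rho-t\}$ and $\mu(t)=-\alpha(t)\varphi'(t)$. Then for all $t\in[0,1]$,
\begin{equation}
\label{eq:tangent}
  \alpha(t)\varphi(t)+\mu(t)\,t=1\qquad\text{and}\qquad0\le\mu(t)\le1.
\end{equation}
Moreover, $\varphi(t)\le(1-t)/(\rho-1)$.
\end{lemma}

\begin{proof}
Let $t\in[\rho-1,1]$. The logarithm in Eq.~\eqref{eq:phi} equals $\rho$ at $t=\rho-1$ and $-\rho$ at $t=1$. Hence $\varphi(\rho-1)=1$ and $\varphi(1)=0$. Differentiating gives
\[
  \varphi'(t)=\frac1{\rho^2}\Bigl(\ln\frac{\rho-t}t-\frac\rho{\rho-t}\Bigr),
  \qquad
  \varphi(t)-t\varphi'(t)=\frac1{\rho-t}.
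\]
The first formula gives $\varphi'(\rho-1)=0$. The second is the identity in Eq.~\eqref{eq:tangent}, and differentiating it gives $\varphi''(t)=-1/(t(\rho-t)^2)<0$.

Differentiating the identity in Eq.~\eqref{eq:tangent} gives $t\mu'(t)=\varphi(t)\ge0$. At $t=1$ the identity gives $\mu(1)=1$. So $\mu$ rises from $0$ to $1$ on $[\rho-1,1]$. For $t<\rho-1$ we have $\alpha=\varphi=1$ and $\mu=0$. Finally, $(1-t)/(\rho-1)$ is the tangent to $\varphi$ at $1$.
\end{proof}

\begin{definition}[Reach Tariff]
For $f\in[0,1]$, let $G(f)=1/t$, where $t$ is the unique point of $[\rho-1,1]$ with $\varphi(t)=f$. At prices $q\in\R^m_{\ge0}$, the \emph{bill} for a lottery $x$ is $G(|x|)\,q\cdot\bar x$. The lottery is \emph{affordable} if its bill is at most its value. It is \emph{optimal} if it has the largest value among affordable lotteries.
\end{definition}

The function $G$ is continuous and strictly increasing, from $1$ to $1/(\rho-1)$. For $V>0$, $C\ge0$, and $f\in[0,1]$,
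\begin{equation}
\label{eq:afford}
  G(f)\,C\le V\quad\Longleftrightarrow\quad C\le V\ \text{ and }\ f\le\varphi(C/V).
\end{equation}
The next lemma is the main inequality. It allows an advertiser to have overpaid, since the auction will need this.

\begin{lemma}
\label{lem:key}
Fix prices $q$, a valuation $v$, a lottery $x$, and numbers $f\in[|x|,1]$ and $C\ge q\cdot\bar x$ with $G(f)\,C\le v(x)$. Suppose that no affordable lottery of reach less than $1$ has value greater than $v(x)$. Then every lottery $y$ satisfies
\begin{equation}
\label{eq:key}
  \rho\,v(x)\ \ge\ C+v(y)-q\cdot\bar y.
\end{equation}
In particular, if $x$ is optimal, this holds with $C=q\cdot\bar x$.
\end{lemma}

\begin{proof}
Write $w=v(y)$ and $d=q\cdot\bar y$, and suppose that Eq.~\eqref{eq:key} fails.

\paragraph{Case 1: $v(x)=0$.}
Then $C=0$, so $w>d$ and $\varphi(d/w)>0$. By Eq.~\eqref{eq:afford}, $\delta y$ is affordable for small $\delta>0$. It has positive value and reach less than $1$, a contradiction.

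\paragraph{Case 2: $v(x)>0$.}
Rescale money so that $v(x)=1$, and put $t=C$. By Eq.~\eqref{eq:afford}, $0<|x|\le f\le\varphi(t)$, so $t<1$. The failure of Eq.~\eqref{eq:key} says that
\begin{equation}
\label{eq:fail}
  w-d>\rho-t\ge\alpha(t).
\end{equation}
For small $\delta>0$, consider the nonnegative vector $x_\delta=(1-\delta w)x+\delta y$. Its value is $1$. Its cost before markup and its mass are at most, respectively,
\[
  t_\delta=t+\delta(d-wt)\in[0,1),\qquad f_\delta=\varphi(t)+\delta\bigl(1-w\varphi(t)\bigr).
\]
Eq.~\eqref{eq:tangent} gives $\varphi-t\varphi'=1/\alpha$ and $\varphi'=-\mu/\alpha$. Therefore
\[
  \varphi(t_\delta)-f_\delta
  =\delta\bigl[w\bigl(\varphi(t)-t\varphi'(t)\bigr)+d\varphi'(t)-1\bigr]+o(\delta)
  =\delta\Bigl[\frac{w-\mu(t)d}{\alpha(t)}-1\Bigr]+o(\delta).
\]
The last bracket is positive, by Eq.~\eqref{eq:fail} and $\mu(t)\le1$. So $|x_\delta|<\varphi(t_\delta)\le1$ for small $\delta$.

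Now multiply $x_\delta$ by a factor slightly above $1$. The mass stays below $\varphi(t_\delta)$, the ratio of cost to value stays at most $t_\delta$, and the value exceeds $1$. By Eq.~\eqref{eq:afford}, the result is an affordable lottery of reach less than $1$. This is again a contradiction.
\end{proof}

A \emph{market equilibrium} consists of prices $q$ and optimal lotteries $x_1,\dots,x_n$ such that $\sum_i\bar x_{i,j}\le k_j$ for every $j$, with equality whenever $q_j>0$.

\begin{theorem}
\label{thm:market}
For arbitrary valuations, the reach tariff has a market equilibrium. Every market equilibrium satisfies $\LW(\OPT)\le\rho\,\LW(\ALG)$.
\end{theorem}

\begin{proof}
Let $(y_i)$ satisfy $\sum_i\bar y_i\le k$. In a market equilibrium, $\sum_iq\cdot\bar x_i=q\cdot k\ge\sum_iq\cdot\bar y_i$. Summing Eq.~\eqref{eq:key} over advertisers gives $\rho\sum_iv_i(x_i)\ge\sum_iv_i(y_i)$.

For existence, let $D_i(q)$ be the set of optimal lotteries of advertiser $i$. It is nonempty by compactness. Let $V$ be the optimal value. If $V>0$, then
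\[
  D_i(q)=\{x:\ v_i(x)=V,\ q\cdot\bar x\le V,\ |x|\le\varphi(q\cdot\bar x/V)\},
\]
which is convex because $\varphi$ is concave. If $V=0$, then $D_i(q)=\{x:v_i(x)=q\cdot\bar x=0\}$, which is also convex.

Next, $D_i$ has a closed graph. Let $q^h\to q$ and $x^h\to x$ with $x^h\in D_i(q^h)$. By continuity, $x$ is affordable at $q$. Let $y$ be affordable at $q$ with $v_i(y)>0$, and let $\delta\in(0,1)$. Since $G$ is strictly increasing, the bill for $(1-\delta)y$ at $q$ is strictly below its value. So $(1-\delta)y$ is affordable at $q^h$ for large $h$, and $v_i(x)\ge(1-\delta)v_i(y)$. Letting $\delta\to0$ shows that $x\in D_i(q)$.

Choose $P$ with $Pk_j>\sum_i\max_Sv_i(S)$ for all $j$. Add a player who chooses $q\in[0,P]^m$ to maximize $q\cdot(\sum_i\bar x_i-k)$. Kakutani's theorem gives a fixed point of the joint best-response correspondence. There, a type in excess supply has price $0$. A type $j$ in excess demand would have price $P$, and then $Pk_j<\sum_iq\cdot\bar x_i\le\sum_iv_i(x_i)<Pk_j$, which is impossible.
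\end{proof}

\subsection{Implementation by a First-Price Auction}

We now work in the single-slot model, with vectors as in Remark~\ref{rem:single}.

\begin{definition}[Reach-Priced Auction ($\RPA$)]
Each advertiser $i$ submits a cap $f_i\in[0,1]$. For each query $j$ it also submits a bid $b_{i,j}\ge0$ and a weight $w_{i,j}\ge0$. Let $q_j=\max_ib_{i,j}$.
\begin{enumerate}
\item \textbf{Allocation rule:} The highest bidders on query $j$ receive shares $z_{i,j}$ that sum to $1$, in proportion to their weights. There are two exceptions. If all their weights are zero, they share equally. If there are several of them and exactly one has positive weight $w$, it receives $\min\{w,1\}$ and the others share the rest equally. All other advertisers have share $0$. Advertiser $i$ wins query $j$ with probability $x_{i,j}=\min\{z_{i,j},f_i\}$.
\item \textbf{Payment rule:} Advertiser $i$ pays $G(f_i)\sum_jq_jz_{i,j}$.
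\end{enumerate}
\end{definition}

The tie-breaking rule makes each advertiser a price taker. By matching the highest competing bid, it can obtain any share $z\in(0,1)$. If the competitors at that bid have total weight $w>0$, it submits weight $zw/(1-z)$. Otherwise it submits weight $z$.

\begin{lemma}
\label{lem:implement}
For every market equilibrium of a single-slot instance, $\RPA$ has an equilibrium with the same liquid welfare.
\end{lemma}

\begin{proof}
Let the market equilibrium have prices $q$, marginal vectors $u_i$, and values $V_i$. Let advertiser $i$ submit $b_{i,j}=q_j$, $w_{i,j}=u_{i,j}$, and $f_i=\|u_i\|_\infty$. If $q_j>0$, the weights sum to $1$ and $z_{i,j}=u_{i,j}$. If $q_j=0$, then $z_{i,j}\ge u_{i,j}$. So $i$ receives at least $u_i$ and pays $G(\|u_i\|_\infty)\,q\cdot u_i\le V_i$.

Consider any message of $i$, including this one, and let it yield the vector $x'$. Another advertiser bids $q_j$ on each query $j$, so $i$ pays at least $G(\|x'\|_\infty)\,q\cdot x'$. If the message satisfies the ROS constraint, then $x'$ is affordable at $q$, and its value is at most $V_i$. Hence the profile is an equilibrium in which $i$ has value $V_i$.
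\end{proof}

\begin{theorem}
\label{thm:auction}
For every $n\ge2$, $\RPA$ has an equilibrium on every single-slot instance, and $\PoA(\RPA)=\rho$.
\end{theorem}

\begin{proof}
Existence follows from Theorem~\ref{thm:market} and Lemma~\ref{lem:implement}.

For the upper bound, fix an equilibrium with highest bids $q$, and let $C_i=\sum_jq_jz_{i,j}$. Then $C_i\ge q\cdot x_i$ and $\|x_i\|_\infty\le f_i$. The ROS constraint gives $G(f_i)C_i\le v_i(x_i)$.

Let $x'$ be affordable for $i$ at prices $q$, with $\|x'\|_\infty<1$. Advertiser $i$ can deviate as follows. It sets its cap to $\|x'\|_\infty$. Where $x'_j>0$, it matches the highest competing bid, which is at most $q_j$, and takes share $x'_j$. Where $x'_j=0$, it bids $0$, so that any share it receives is free. It then receives at least $x'$ and pays at most the bill for $x'$. The equilibrium condition gives $v_i(x')\le v_i(x_i)$.

Thus Lemma~\ref{lem:key} applies to every advertiser. Let $(y_i)$ be an optimal allocation. Since the shares of each query sum to $1$,
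\[
  \rho\,\LW(\ALG)\ \ge\ \sum_iC_i+\LW(\OPT)-\sum_iq\cdot y_i
  \ \ge\ \sum_jq_j+\LW(\OPT)-\sum_jq_j\ =\ \LW(\OPT).
\]

For the lower bound, take two queries and values $v_1=(\frac1{\rho-1}-\eps,\ \eps)$ and $v_2=(0,\ 1-\eps)$. All other advertisers have zero values. At prices $(0,1)$, advertiser 1 can afford both queries in full, and no one else can afford any positive value. This is a market equilibrium with welfare $\frac1{\rho-1}$. The optimum is $\frac1{\rho-1}+1-2\eps$, so the ratio tends to $\rho$. Lemma~\ref{lem:implement} completes the proof.
\end{proof}

\section{Lower Bound for Tariffs: \texorpdfstring{$\PoA\ge\rho$}{PoA >= rho}}
\label{sec:lower}

We now show that the constant $\rho$ is best possible among tariffs. There are two query types, $A$ and $B$, and $\B=\{0,1\}\times\mathbb Z_{\ge0}$. The proof of Lemma~\ref{lem:key} does not use finiteness, so the reach tariff guarantees the ratio $\rho$ at every market equilibrium here as well.

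A \emph{menu} is any set of \emph{options}, each consisting of a lottery and a payment $p$. It includes the empty lottery at payment $0$. For an option, let $f$ be the probability of receiving $A$, and let $s$ be the expected number of units of $B$. Fix the menu that a tariff offers when $A$ has price $0$ and $B$ has some price $c>0$. We assume two properties.
\begin{enumerate}
\item \textbf{Cost recovery:} Every option has $p\ge cs$.
\item \textbf{Nontriviality:} Some option has $s>0$.
\end{enumerate}

An advertiser of type $(a,\mu,M)$, where $a,\mu\ge0$ and $M\le\infty$, has value $a$ for $A$. In addition it has value $\mu\min\{\ell,M\}$ for $\ell$ units of $B$. It can afford an option if $p$ is at most its expected value.

An arbitrary menu need not have a best option, so we fix any $\gamma>0$. A \emph{choice} is a best affordable option if one exists. Otherwise it is an affordable option whose value is within a factor $1+\gamma$ of the supremum. When the supremum is finite, there is a choice at least as good as any given affordable option. An \emph{equilibrium} of the menu assigns a choice to every advertiser so that $A$ is in excess supply and $B$ is exactly sold out.

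\begin{theorem}
\label{thm:tariff_lb}
For every menu with Properties (1)--(2) and every $r<\rho$, some instance has an equilibrium with $\LW(\OPT)>r\,\LW(\ALG)$.
\end{theorem}

\begin{proof}
We may take $r\ge1$. Suppose that all equilibria satisfy $\LW(\OPT)\le r\,\LW(\ALG)$. Define the effective price of large quantities by
\[
  q^*=\sup\{\theta\ge0:\ \text{the options with }p\le\theta s\text{ have bounded }s\}.
\]
Property (1) gives $q^*\ge c>0$.

\paragraph{Step 1: A necessary condition.}
Let $0<\theta<q^*$, and let an advertiser of type $(a,\mu,M)$ have a choice with value $V$ and volume $s$. Form an instance with $N$ copies of it and one advertiser of type $(0,\theta,\infty)$. The latter has a choice, of volume $s_\theta$ say. Let the supply of $A$ be $N+2$ and the supply of $B$ be $Ns+s_\theta$.

These choices form an equilibrium with welfare $NV+\theta s_\theta$. The optimum is at least $Na+\theta Ns$. Letting $N\to\infty$ gives
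\begin{equation}
\label{eq:necessary}
  a+\theta s\le rV.
\end{equation}
It follows that $q^*$ is finite. Otherwise, take an option with $s>0$ and let $\mu$ be its ratio $p/s$. The type $(0,\mu,\infty)$ has a choice of positive volume, and this choice violates Eq.~\eqref{eq:necessary} for large $\theta$.

Put $\delta=(\rho-r)/3$, and rescale money so that $1<q^*<1+\delta^2$. Then every choice satisfies
\begin{equation}
\label{eq:necessary1}
  a+s\le rV.
\end{equation}
Since $q^*>1$, there is $P>0$ such that every option with $p\le s$ has $s<P$. Define
\[
  D=\bigl\{(s/V,\ f):\ (f,s,p)\text{ comes from an option, and }V\ge\max\{p,P\}\bigr\}.
\]
By the choice of $P$, we have $D\subseteq[0,1]^2$.

\paragraph{Step 2: Some point of $D$ lies above $\varphi$.}
Let $\theta=1+\delta^2>q^*$. There is an option with $p\le\theta s$ and $s\ge P$. Let $M$ be the largest quantity of $B$ in its lottery. The type $(0,\theta,M)$ can afford this option and values it at $P$ or more.

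For $a=0,\delta P,2\delta P,\dots$, select a choice of the type $(a,\theta,M)$, with value $V_a$ and volume $s_a$. Each choice remains affordable when $a$ increases. We can therefore arrange that $V_a$ is nondecreasing in $a$ and at least $P$. Let $t_a=s_a/V_a$.

We have $t_0\ge1/\theta\ge1-\delta$. Whenever $t_a\ge1-\delta$, Eq.~\eqref{eq:necessary1} gives
\[
  a\le(r-1+\delta)V_a\le(r-1+\delta)(a+\theta M).
\]
Since $r-1+\delta<1$, this happens for only finitely many $a$. Let $a$ be the last of them, and put $a'=a+\delta P$. Then
\[
  a'\le(r-1+2\delta)V_{a'}=(\rho-1-\delta)V_{a'}.
\]
Let $(t,f)\in D$ be the point given by the choice at $a'$ with $V=V_{a'}$, so that $t<1-\delta$. From $V_{a'}\le a'f+\theta s_{a'}$ we obtain
\[
  f\ \ge\ \frac{1-\theta t}{\rho-1-\delta}
  \ \ge\ \frac{(1-t)(1-\delta)}{\rho-1-\delta}
  \ >\ \frac{1-t}{\rho-1}\ \ge\ \varphi(t).
\]
The second inequality uses $\delta^2t\le\delta(1-t)$, the third uses $\rho-1<1$, and the last is Lemma~\ref{lem:curve}.

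\paragraph{Step 3: A tangent type violates Eq.~\eqref{eq:necessary1}.}
Let
\[
  \kappa=\sup\{(f-\varphi(t))/t:\ (t,f)\in D,\ t>0\}.
\]
Points above $\varphi$ have $t>\rho-1$. So $\kappa$ is finite, and it is positive by Step 2. Take points $(t_h,f_h)\in D$ that approach the supremum and converge to some $(t^*,f^*)$. Then $f^*=\varphi(t^*)+\kappa t^*\in(0,1]$, which forces $t^*>\rho-1$.

All of $D$ lies on or below the graph of the concave function $\varphi(t)+\kappa t$. By Eq.~\eqref{eq:tangent}, the tangent to this graph at $t^*$ is
\[
  \alpha^*f+\mu^*t=1,\qquad\text{where }\ \alpha^*=\rho-t^*,\quad\mu^*=\mu(t^*)-\kappa\alpha^*<1.
\]
Also $\mu^*>0$, because $\mu^*t^*=1-\alpha^*f^*$ and $\alpha^*<1$. Thus $\alpha^*f+\mu^*t\le1$ on the closure of $D$. By strict concavity, equality holds only at $(t^*,f^*)$.

Let $V_h$ be the value of $V$ that defines $(t_h,f_h)$, and put $a_h=(1-\mu^*t_h)V_h/f_h$. Then $a_h/V_h\to\alpha^*$. The type $(a_h,\mu^*,\infty)$ values the corresponding option at exactly $V_h$, so it can afford it. Each option it can afford has either $s<P$ or $s\le p\le a_h+\mu^*s$. Its attainable value is therefore finite, and it has a choice of value $V'_h\ge V_h$. This choice gives a point $(t'_h,f'_h)\in D$ with
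\[
  \frac{a_h}{V'_h}f'_h+\mu^*t'_h=1.
\]
Here $f'_h>0$, since $\mu^*t'_h<1$. Comparing with $\alpha^*f'_h+\mu^*t'_h\le1$ gives $\alpha^*\le a_h/V'_h\le a_h/V_h$. Hence $a_h/V'_h\to\alpha^*$ and $\alpha^*f'_h+\mu^*t'_h\to1$, so $t'_h\to t^*$. Finally, Eq.~\eqref{eq:necessary1} gives
\[
  r\ \ge\ \frac{a_h}{V'_h}+t'_h\ \longrightarrow\ \alpha^*+t^*=\rho,
\]
a contradiction.
\end{proof}

\section{Large-Market Analysis: Strategyproofness and Its Limits}
\label{sec:large}

In this section, each advertiser knows only its own valuation.

\begin{definition}[Large Market]
A market is \emph{$K$-large} if $S_j\le k_j/K$ and $v_i(S)\le\LW(\OPT)/K$ for every bundle $S\in\B$, type $j$, and advertiser $i$.
\end{definition}

\subsection{A Strategyproof Mechanism}

Rescale units so that every supply is $1$. Fix $\eps\in(0,1/18)$, and put
\[
  \eta=\eps^2,\qquad K=\Bigl\lceil3\eps^{-5}\ln\frac{m+1}{\eps^3}\Bigr\rceil,\qquad\beta=\eta K.
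\]
We assume that all bundles lie in $[0,1/K]^m$.

\begin{definition}[Sequential Reach Pricing]
Collect reported valuations and order the advertisers uniformly at random.
\begin{enumerate}
\item \textbf{Sampling:} The first $\lceil\eps n\rceil$ advertisers receive nothing. Let $Z$ be $2/\eps$ times the optimal reported welfare of these advertisers alone, with the full supply.
\item \textbf{Pricing:} Serve the following advertisers in order, up to position $\lfloor(1-\eps)n\rfloor$. Let $L_j$ be the amount of type $j$ allocated so far, and let $N$ be the number of advertisers served so far. Stop if some $L_j$ exceeds $1-1/K$. Otherwise post the prices $q=Z\pi$, where
\[
  \pi_j=\frac{\exp\bigl(\beta(L_j-N/n)\bigr)}{1+\sum_l\exp\bigl(\beta(L_l-N/n)\bigr)}.
\]
\item \textbf{Allocation and payment:} Select an optimal lottery under the reach tariff at prices $q$, for the current advertiser's report. Draw a bundle from it, allocate that bundle, and charge its reported value.
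\end{enumerate}
Advertisers who are not served receive and pay nothing.
\end{definition}

The stopping rule ensures that no supply is ever exceeded.

\begin{lemma}
\label{lem:sp}
Sequential reach pricing is strategyproof. Under truthful reports, revenue equals welfare in every realization.
\end{lemma}

\begin{proof}
An advertiser's report affects neither whether it is served nor the prices it faces. A truthful advertiser who is served receives an optimal lottery and pays its realized value.

Suppose instead that it reports $\hat v$ and receives $\hat x$. Its expected payment $\hat v(\hat x)$ is at least the bill for $\hat x$. If its true ROS constraint holds, then $\hat x$ is affordable under its true valuation. So $\hat x$ is no better than the truthful outcome.
\end{proof}

Now assume truthful reports in a $K$-large market, and write $O=\LW(\OPT)>0$. Largeness implies $n\ge K$. Let $\pi^\tau$ and $S^\tau$ denote the vector $\pi$ and the allocated bundle at position $\tau$. Let $L$ and $N$ denote their final values, and put
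\[
  \Lambda=\max\bigl\{0,\ \max_jL_j-N/n\bigr\}\in[0,1].
\]
The next lemma is the usual regret bound for exponential weights.

\begin{lemma}
\label{lem:regret}
In every realization, $\sum_{\tau\text{ served}}\pi^\tau\cdot(S^\tau-\frac1n\one)\ge\Lambda-4\eta$.
\end{lemma}

\begin{proof}
Track the potential $\Phi=\beta^{-1}\ln\bigl(1+\sum_j\exp(\beta(L_j-N/n))\bigr)$. It starts at $\ln(m+1)/\beta\le\eta$ and ends at $\Lambda$ or more.

In one step, let $g=S^\tau-\frac1n\one$, so that $|\beta g_j|\le\eta$ for all $j$. Using $\ln(1+u)\le u$, and $e^u\le1+u+u^2$ for $|u|\le1$, the potential increases by at most
\[
  \sum_j\pi^\tau_j\bigl(g_j+\eta|g_j|\bigr)\ \le\ (1+\eta)\,\pi^\tau\cdot S^\tau-(1-\eta)\,\tfrac1n\,\pi^\tau\cdot\one.
\]
Let $H=\sum_\tau\frac1n\pi^\tau\cdot\one\le1$. Summing over the steps gives
\[
  \sum_\tau\pi^\tau\cdot S^\tau\ \ge\ \frac{\Lambda-\eta+(1-\eta)H}{1+\eta}\ \ge\ \Lambda+H-4\eta.\qedhere
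\]
\end{proof}

We use the Chernoff bounds for sampling without replacement, which follow from~\cite[Theorem~4]{hoeffding63}. Let $X$ be the sum of a uniform sample of fixed size from numbers in $[0,1]$, and let $\zeta\in(0,1)$. If $\E X\le M$, then $\Pr[X\ge(1+\zeta)M]\le e^{-\zeta^2M/3}$. If $\E X\ge M$, then $\Pr[X\le(1-\zeta)M]\le e^{-\zeta^2M/2}$.

Fix an optimal allocation $(y_i)$. For a position $\tau\le(1-\eps)n$, let $R_\tau$ be the set of advertisers in positions $\tau,\dots,n$. Define
\[
  Y_0=\frac n{|R_\tau|}\sum_{i\in R_\tau}\frac{v_i(y_i)}O,\qquad
  Y_j=\frac n{|R_\tau|}\sum_{i\in R_\tau}\bar y_{i,j},\qquad
  \xi_\tau=\max\bigl\{0,\ 1-Y_0,\ \max_{j\ge1}Y_j-1\bigr\}.
\]

\begin{lemma}
\label{lem:sampling}
We have $\E\xi_\tau\le2\eta$ for every $\tau\le(1-\eps)n$. Moreover, $Z\le2O/\eps$ always, and $\Pr[Z<O]\le\eps$.
\end{lemma}

\begin{proof}
The numbers $Kv_i(y_i)/O$ lie in $[0,1]$ and sum to $K$. For each $j$, the numbers $K\bar y_{i,j}$ lie in $[0,1]$ and sum to at most $K$. The set $R_\tau$ is a uniform sample of size at least $\eps n$. The Chernoff bounds with $M=K|R_\tau|/n\ge\eps K$ give
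\[
  \Pr[\xi_\tau>\eta]\le(m+1)e^{-\eta^2\eps K/3}\le\eps\eta.
\]
Since $\xi_\tau\le1/\eps$ always, $\E\xi_\tau\le2\eta$.

The optimal welfare of the first $\lceil\eps n\rceil$ advertisers is at most $O$. It is at least the sum of their values $v_i(y_i)$, whose mean is at least $\eps O$. This sum is below $\eps O/2$ with probability at most $e^{-\eps K/8}\le\eps$.
\end{proof}

\begin{theorem}
\label{thm:truthful}
Sequential reach pricing is strategyproof for arbitrary valuations. In every $K$-large market, its expected liquid welfare and expected revenue are at least $\frac{1-18\eps}\rho\LW(\OPT)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sp}, it suffices to bound welfare. Condition on the history $\mathcal F_\tau$ before position $\tau$. This history determines $Z$, $\pi^\tau$, $R_\tau$, and whether position $\tau$ is served. The advertiser in that position is uniform in $R_\tau$.

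Suppose that the position is served, and let $V^\tau$ be the realized value there. Apply Lemma~\ref{lem:key} to each $i\in R_\tau$ with $y=y_i$, and average:
\begin{align*}
  \rho\,\E[V^\tau\mid\mathcal F_\tau]
  &\ge Z\,\E[\pi^\tau\cdot S^\tau\mid\mathcal F_\tau]+\frac1n\Bigl(Y_0O-Z\sum_j\pi^\tau_jY_j\Bigr)\\
  &\ge Z\,\E\bigl[\pi^\tau\cdot(S^\tau-\tfrac1n\one)\mid\mathcal F_\tau\bigr]+\frac On-\frac{(O+Z)\,\xi_\tau}n.
\end{align*}
Sum over served positions and take expectations. Lemmas~\ref{lem:regret} and~\ref{lem:sampling}, with $O+Z\le3O/\eps$, give
\[
  \rho\,\E[\LW(\ALG)]\ \ge\ \E\Bigl[Z\Lambda+\frac NnO\Bigr]-4\eta\cdot\frac{2O}\eps-2\eta\cdot\frac{3O}\eps
  \ =\ \E\Bigl[Z\Lambda+\frac NnO\Bigr]-14\eps O.
\]
If the mechanism stops because some $L_j$ exceeds $1-1/K$, then $\Lambda+N/n\ge1-1/K$. Otherwise $N/n\ge1-2\eps-2/n$. In both cases $\Lambda+N/n\ge1-3\eps$. Since $Z\ge O$ with probability at least $1-\eps$, the last expectation is at least $(1-\eps)(1-3\eps)O\ge(1-4\eps)O$.
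\end{proof}

\subsection{A Lower Bound for All Mechanisms}

The last result places no restriction on the form of the mechanism. It may know the prior, treat advertisers differently, use arbitrary messages, and pay rebates. In a Bayes--Nash equilibrium, each type uses a strategy that maximizes its expected value among those satisfying its ROS constraint. Strategies may be pure or mixed. The constraint may be imposed in expectation or conditionally on any part of the randomness. The result covers, in particular, truthful reporting under Definition~\ref{def:sp}.

\begin{theorem}
\label{thm:universal_lb}
For every $K$ and $\eps>0$, there is a prior over $K$-large markets, with one query type and independent concave valuations, such that every Bayes--Nash equilibrium of every mechanism satisfies
\[
  \E[\LW(\OPT)]\ \ge\ \Bigl(\frac{19}{16}-\eps\Bigr)\,\E[\LW(\ALG)].
\]
\end{theorem}

\begin{proof}
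Let $n$ be even, $\B=\{0,1,\dots,M\}$, and let the supply be $nM/2$. Each advertiser independently draws $w$ uniformly from $[0,1]$. Its type is $z=w^2$ if $w\ge1/2$, and $z=0$ otherwise. Its value for $\ell$ units is
\[
  v_z(\ell)=z\cdot\one[\ell\ge1]+(1-z)\,\frac\ell M.
\]
Every value is at most $1$, and the optimum is at least $n/2$. So the market is $(n/2)$-large.

\paragraph{The optimum.}
Give one unit to each advertiser with $z>0$. Give $M$ units each to as many as possible of the advertisers with $z=0$, up to $\lfloor n/2-n/M\rfloor$ of them. The number of the latter advertisers has mean $n/2$ and standard deviation $\sqrt n/2$. Also $\E z=7/24$. Therefore
\begin{equation}
\label{eq:opt_lb}
  \E[\LW(\OPT)]\ \ge\ \frac{19}{24}\,n-\frac nM-1-\frac{\sqrt n}2.
\end{equation}

\paragraph{The equilibrium.}
We use an envelope argument in the style of Myerson~\cite{myerson81}. Fix an advertiser. Conditional on its type, let $u$ be its expected value, let $s=\E[\ell]/M$, and let $d=\Pr[\ell\ge1]-s\ge0$. Then $u=s+zd$.

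For each $\ell$, the value $v_z(\ell)$ is nondecreasing in $z$. A higher type can therefore copy the strategy of a lower type without violating its ROS constraint. By independence, it then obtains the same distribution of outcomes. For $1/2\le w<w'\le1$, this gives
\[
  u(w')\ge u(w)+(w'^2-w^2)\,d(w).
\]
It also gives $u(1/2)\ge u_0$, where $u_0$ is the expected value of the type $z=0$.

So $u$ is nondecreasing on $[1/2,1]$, and $u'(w)\ge2w\,d(w)$ almost everywhere. It follows that, almost everywhere,
\[
  3u-2s=u+2w^2d\le u+wu'=(wu)'.
\]
The type $z=0$ has probability $1/2$ and satisfies $3u-2s=u_0$. Since $wu$ is nondecreasing,
\[
  \E[3u-2s]\ \le\ \frac{u_0}2+\int_{1/2}^1(wu)'\,dw\ \le\ \frac{u_0}2+u(1)-\frac{u(1/2)}2\ \le\ 1.
\]
Sum this over the advertisers. The supply constraint gives $\sum_i\E s_i\le n/2$, so $\E[\LW(\ALG)]\le2n/3$. Comparing with Eq.~\eqref{eq:opt_lb} for large $n$ and $M$ proves the theorem.
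\end{proof}

\end{document}
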